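# A short proof of Arveson's interaction inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson's interaction inequality bounds the distance between the past and future states of an interaction from below, in terms of eigenvalue lists. We deduce it from a sharper statement with an elementary proof. If the unitary group of the interaction has an eigenvector, the two lists coincide. If it has none, explicit local projections separate the two states, and their distance is exactly 2.

## Introduction, summary of results

This note gives a new proof of the main theorem of [1]. We begin with the definitions needed to state it.

Let $U=\{U_t:t\in\mathbb R\}$ be a one-parameter unitary group on a separable Hilbert space $H$, and write $\gamma_t(X)=U_tXU_t^*$. Let $M\subseteq\mathcal B(H)$ be a type I subfactor. The pair $(U,M)$ is a **history** if the algebras $\gamma_t(M)$ increase with $t$ and

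$$
\bigcap_{t\in\mathbb R}\gamma_t(M)=\mathbb C\mathbf 1,\qquad
\bigcap_{t\in\mathbb R}\gamma_t(M')=\mathbb C\mathbf 1. \tag{0.1}
$$

The second condition says that the algebras $\gamma_t(M)$ generate $\mathcal B(H)$. A history is an **interaction** if $M$ and $M'$ carry normal states $\omega_-$ and $\omega_+$ such that

$$
\omega_-\circ\gamma_{-t}=\omega_-\ \text{ on }M,\qquad
\omega_+\circ\gamma_t=\omega_+\ \text{ on }M',\qquad t\ge0. \tag{0.2}
$$

The two states are compared on the **local $C^*$-algebra** $\mathcal A$, the norm closure of the union of the von Neumann algebras

$$
\mathcal A_{[s,t]}=\gamma_t(M)\cap\gamma_s(M)',\qquad s\le t.
$$

Their $\gamma$-invariant extensions to $\mathcal A$ are given by

$$
\bar\omega_-(X)=\omega_-(\gamma_{-t}(X)),\qquad
\bar\omega_+(X)=\omega_+(\gamma_t(X)),\qquad X\in\mathcal A_{[-t,t]}. \tag{0.3}
$$

By (0.2) these values do not change when $t$ is increased, so they define states of $\mathcal A$ by continuity. The interaction is **trivial** if $\bar\omega_-=\bar\omega_+$.

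The **eigenvalue list** $\Lambda(\omega)$ of a normal state of a type I factor consists of the eigenvalues of its density operator, in decreasing order and with multiplicity, padded with zeros if necessary. Distances between lists are taken in $\ell^1$.

We prove the following alternative. An *eigenvector* of $U$ means a unit vector $\xi$ with $U_t\xi\in\mathbb C\xi$ for every $t$.

**Theorem A.** *Let $(U,M)$ be an interaction.*

1. *If $U$ has an eigenvector, then $\Lambda(\omega_-)=\Lambda(\omega_+)$ and $\bar\omega_-=\bar\omega_+$.*
2. *If $U$ has no eigenvector, then $\|\bar\omega_--\bar\omega_+\|=2$.*

Arveson's inequality [1, Theorem B] follows at once, since its right side vanishes in the first case and never exceeds 2. There is no restriction on the lists.

**Theorem B (Arveson).** *For every interaction,*

$$
\|\bar\omega_--\bar\omega_+\|\ \ge\
\|\Lambda(\omega_-\otimes\omega_-)-\Lambda(\omega_+\otimes\omega_+)\|.
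$$

*Remarks.* The proof in [1] rests on a limit formula, Theorem C of that paper, for the eigenvalue list of a state restricted to a long interval. That formula comes from four lemmas on intertwining spaces, Hilbert–Schmidt operators and trace-norm convergence, together with results of [2]. Weyl's perturbation inequality for eigenvalues then yields Theorem B. See [3] and [4] for later accounts of the theory. We know of no earlier proof that avoids the limit formula.

Here we neither use nor reprove that formula, and we need no perturbation inequality, trace-norm convergence or tensor squares. The tools are the Schmidt decomposition of a vector, the element of least norm in a closed convex set, and the Schwarz inequality.

Theorem A also sharpens the two corollaries that are drawn from Theorem B in [1].

**Corollary.** *An interaction is trivial if and only if $U$ has an eigenvector. If $\Lambda(\omega_-)\ne\Lambda(\omega_+)$, then $\|\bar\omega_--\bar\omega_+\|=2$.*

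In particular, the examples shown in [1, Corollary 2] to have distance at least $2-\epsilon$ have distance exactly 2.

*Remarks.* The material of section 1 is known, and is proved here for completeness. Arveson observed in [1] that a normal $\gamma$-invariant state restricts to $\omega_\pm$ and forces triviality. Lemma 1.2 is a weak form of the RAGE theorem [9], and its proof is the least-norm argument for the mean ergodic theorem [5].

The new step is the construction of the separating projections in section 2. It controls an operator by its partial trace over a finite-dimensional space, an idea familiar from the Pimsner–Popa inequality [8].

Two other results resemble Theorem A, although neither is used. One is the classical orthogonality of distinct ergodic states of asymptotically abelian systems (see [6, §4.3]). The other is due to Guţă and Kiukas [7, §3]. For two primitive finite-dimensional quantum Markov chains, they detect equality of the stationary outputs by an eigenvalue of modulus one of a mixed transfer operator.

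## 1. Eigenvectors

Fix an interaction $(U,M)$. Since $M$ is a type I factor, we may assume throughout that

$$
H=H_-\otimes H_+,\qquad M=\mathcal B(H_-)\otimes\mathbf 1,\qquad M'=\mathbf 1\otimes\mathcal B(H_+).
$$

We record one consequence of the presence of an eigenvector and one consequence of its absence.

**Proposition 1.1.** *If $U$ has an eigenvector $\xi$, then $\Lambda(\omega_-)=\Lambda(\omega_+)$ and $\bar\omega_-=\bar\omega_+$.*

*Proof.* The state $\rho(X)=\langle X\xi,\xi\rangle$ is normal and $\gamma$-invariant. Given $X\in M$, take a weak\* cluster point of $\gamma_{-t}(X)$ as $t\to\infty$. It lies in every $\gamma_s(M)$, so by (0.1) it is a scalar $c\mathbf 1$. Normality and invariance give $\rho(X)=c=\omega_-(X)$. Thus $\rho|_M=\omega_-$, and in the same way $\rho|_{M'}=\omega_+$. By (0.3), $\bar\omega_-=\rho|_{\mathcal A}=\bar\omega_+$.

Now write $\xi=\sum_k\sqrt{\lambda_k}\,u_k\otimes v_k$ in Schmidt form, with $\{u_k\}$ and $\{v_k\}$ orthonormal and $\lambda_1\ge\lambda_2\ge\cdots$. Both restrictions of $\rho$ then have eigenvalue list $\{\lambda_k\}$. ∎

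**Lemma 1.2.** *If $U$ has no eigenvector, then for any positive trace class operators $R$ and $K$ on $H$,*

$$
\inf_{t>0}\operatorname{trace}(R\,\gamma_t(K))=0.
$$

*Proof.* Let $C$ be the closed convex hull of $\{\gamma_t(K):t>0\}$ in the Hilbert space of Hilbert–Schmidt operators, and let $K_0$ be its unique element of least norm. For $s>0$ the isometry $\gamma_s$ maps $C$ into itself, so it fixes $K_0$. Thus $K_0$ is a positive compact operator commuting with $U$.

If $K_0\neq0$, it has a nonzero finite-dimensional eigenspace, in which the commuting unitaries $U_t$ have a common eigenvector. Hence $K_0=0$. The infimum in question is nonnegative, and it is a lower bound on $C$ for the continuous linear functional $\operatorname{trace}(R\,\cdot)$. Since $0\in C$, it is zero. ∎

## 2. The interaction inequality

To separate the two states, we take a finite-rank projection on $H_-$ that carries most of $\omega_-$, move it forward in time, and take a partial trace over the past. The result is a local operator. The spectral projection on which it is small will be nearly certain for $\bar\omega_+$ and unlikely for $\bar\omega_-$.

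*Proof of Theorem A.* Part 1 is Proposition 1.1, so assume that $U$ has no eigenvector. Fix $\epsilon>0$. Since $\omega_-$ is normal, there is a projection $p$ on $H_-$, of finite rank $r\ge1$, such that $P=p\otimes\mathbf 1$ satisfies

$$
\omega_-(\mathbf 1-P)\le\epsilon^2.
$$

Let $e_1,\dots,e_r$ be an orthonormal basis of $pH_-$, and define isometries $V_i:H_+\to H$ by $V_i\eta=e_i\otimes\eta$. For $t>0$ put

$$
P_t=\gamma_t(P),\qquad y_t=\sum_{i=1}^rV_i^*P_tV_i,\qquad f_t=\chi_{[0,\,\epsilon^2/r^2]}(y_t),
$$

and write $Y_t=\mathbf 1\otimes y_t$ and $F_t=\mathbf 1\otimes f_t$.

These last two operators are local. Indeed, every element of $\gamma_t(M')\subseteq M'$ has the form $\mathbf 1\otimes b$ and commutes with $P_t$. Then $b$ commutes with each $V_i^*P_tV_i$. Hence

$$
Y_t,\ F_t\in\gamma_t(M')'\cap M'=\mathcal A_{[0,t]}.
$$

We claim first that

$$
\sup_{t>0}\bar\omega_+(F_t)=1. \tag{2.1}
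$$

Let $\Omega$ be the density operator of $\omega_+$ on $H_+$, and set $R=p\otimes\Omega=\sum_iV_i\Omega V_i^*$. Let $Q=\mathbf 1\otimes q$, where $q$ is any finite-rank projection on $H_+$. We have $P\le PQ+(\mathbf 1-Q)$, and $\operatorname{trace}(R\,\cdot)$ restricts to $r\omega_+$ on $M'$. So (0.2) gives

$$
\omega_+(Y_t)=\operatorname{trace}(RP_t)\le\operatorname{trace}(R\,\gamma_t(PQ))+r\,\omega_+(\mathbf 1-Q).
$$

The projection $PQ=p\otimes q$ has finite rank, so by Lemma 1.2 the first term on the right has infimum zero over $t>0$. The second term does not depend on $t$, and is arbitrarily small for suitable $q$ because $\omega_+$ is normal. Hence $\inf_{t>0}\omega_+(Y_t)=0$. Since $\mathbf 1-F_t\le(r/\epsilon)^2\,Y_t$ and $\bar\omega_+=\omega_+$ on $\mathcal A_{[0,t]}$, this proves (2.1).

We claim next that

$$
\bar\omega_-(F_t)\le3\epsilon\qquad\text{for every }t>0. \tag{2.2}
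$$

For each $i$ we have $\|P_tV_if_t\|^2\le\|f_ty_tf_t\|\le\epsilon^2/r^2$. Since $PF_t=\sum_iV_if_tV_i^*$, it follows that

$$
\|P_tPF_t\|\le\epsilon.
$$

Consider the state $\sigma=\omega_-\circ\gamma_{-t}$ of $\gamma_t(M)$, an algebra that contains $P$, $P_t$ and $F_t$. Both $\sigma(\mathbf 1-P_t)$ and $\sigma(\mathbf 1-P)$ equal $\omega_-(\mathbf 1-P)$, the latter by (0.2), so both are at most $\epsilon^2$. By (0.3),

$$
\bar\omega_-(F_t)=\sigma(F_t)=\sigma(P_tPF_t)+\sigma\big((\mathbf 1-P_t)PF_t\big)+\sigma\big((\mathbf 1-P)F_t\big).
$$

The first term has modulus at most $\epsilon$ by the norm estimate above. Each of the other two has modulus at most $\epsilon$ by the Schwarz inequality, which gives $|\sigma(EX)|\le\sigma(E)^{1/2}\|X\|$ for a projection $E$. This proves (2.2).

Finally, $2F_t-\mathbf 1$ is an element of $\mathcal A$ of norm one. Therefore

$$
\|\bar\omega_+-\bar\omega_-\|\ \ge\ 2\sup_{t>0}\big(\bar\omega_+(F_t)-\bar\omega_-(F_t)\big)\ \ge\ 2-6\epsilon.
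$$

Since $\epsilon$ is arbitrary and any two states are at distance at most 2, part 2 follows. ∎

*Proof of Theorem B.* Suppose that $U$ has an eigenvector. Then $\omega_-$ and $\omega_+$ have the same list $\{\lambda_k\}$. Both tensor squares have the list formed from the products $\lambda_j\lambda_k$, so the right side of the inequality is 0.

If $U$ has no eigenvector, the left side is 2. The right side is at most 2, being the $\ell^1$-distance between two nonnegative sequences of sum 1. ∎

*Proof of the Corollary.* The first assertion follows from the two parts of Theorem A. If the lists differ, then part 1 shows that $U$ has no eigenvector, and part 2 applies. ∎
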